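\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\Aff{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\OO{\mathcal{O}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\Pos{\mathsf{P}}
\newcommand\Mn{\overline{M}}
\newcommand\Ms{M^{\mathrm{sn}}}
\newcommand\del{\partial}
\newcommand\minus{\smallsetminus}
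\newcommand\wt[1]{\widetilde{#1}}
\newcommand\Ext{\mathcal{E}\mathit{xt}}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\DR{DR}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\rk{rk}

\begin{document}

\title[Positivity for arbitrary subtori]{Positivity for arbitrary
subtori in equivariant $K$-theory of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham and Kumar conjectured a rule of signs for the Schubert
expansion of a subvariety of $G/P$ that has rational singularities and
is stable under an arbitrary subtorus.  Anderson, Griffeth, and Miller
proved it when the restricted simple roots generate a free monoid.  We
show that the conjecture is false in general, already for a quintic
fourfold, and we prove a corrected rule in which the monoid is
replaced by its normalization.  The corrected rule holds for every
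subtorus and every Cohen--Macaulay Du~Bois subvariety.  It is optimal:
every Laurent polynomial that it allows occurs as a coefficient.  We
also determine which characters can occur.  They form the monoid
itself for smooth subvarieties, its seminormalization for rational
singularities, and its normalization for Cohen--Macaulay Du~Bois
singularities.
\end{abstract}


\maketitle

\section{Introduction}\label{s:intro}

When the class of a subvariety $Y$ of a flag variety $G/P$ is expanded
in Schubert classes, the signs of the coefficients can often be
predicted.  In equivariant cohomology, Graham showed that the
coefficients are nonnegative polynomials in the simple roots, up to a
sign convention \cite{graham}.  In ordinary $K$-theory, Brion showed
that they alternate with dimension if $Y$ has rational singularities
\cite{brion}.  Graham and Kumar proposed a common generalization
\cite[Conjecture~7.1]{GrKu}: if $Y$ has rational singularities and is
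stable under a subtorus~$S$ of the maximal torus, then its
$S$-equivariant $K$-theory coefficients, multiplied by Brion's sign,
should be nonnegative polynomials in the restrictions to~$S$ of the
elements $e^{-\alpha}-1$, for $\alpha$ a simple root.

The closest earlier result is the main theorem of Anderson, Griffeth,
and Miller \cite[Theorem~4.1]{AGM}.  It assumes that the restricted
simple roots are nonnegative in some basis of characters of~$S$, and
it gives positivity with respect to that basis.  This proves the
conjecture when the \emph{root monoid}~$M$, generated by the
restricted simple roots, is free.  The general case is left open in
\cite[Section~5]{AGM}.  Positivity has since been extended to
Kac--Moody flag varieties \cite{kumar,BaKu}, refined for subvarieties
with additional symmetry \cite{anderson}, and established in
equivariant quantum $K$-theory \cite{BCMP}.  A non-equivariant version
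comparing degenerations appears in \cite{GKLX}.  To our knowledge,
none of these works decides the conjecture for general~$S$.

This paper disproves the conjecture and identifies the statement that
should replace it.  A quintic hypersurface in~$\PP^5$ with a
$\CC^*$-action has rational singularities, and one of its coefficients
is a character that is not a polynomial in the restricted roots at all
(Example~\ref{e:quintic}).  Once characters from the normalization
of~$M$ are admitted, however, positivity holds with no hypothesis
on~$S$, and rational singularities can be weakened to Cohen--Macaulay
Du~Bois singularities (Theorem~\ref{t:main}).  The subvariety may
therefore be non-normal or reducible.  Among conditions on a single
coefficient that depend only on~$M$, this is the strongest possible
(Theorem~\ref{t:converse}).  Moreover, the characters that occur
reflect the singularities of~$Y$.  Smooth, rational, and Du~Bois
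singularities correspond exactly to $M$, its seminormalization, and
its normalization (Theorem~\ref{t:characters}).

Our argument starts as those of \cite{brion} and \cite{AGM} do, by
intersecting translates of~$Y$ with an opposite Schubert variety
(Section~\ref{s:transverse}).  In place of a mixing space and a
general translate, we keep the whole family of translates over the
unipotent radical~$U$ of the Borel subgroup.  A vanishing theorem
(Section~\ref{s:vanishing}) identifies each coefficient, up to sign
and duality, with the class of one graded module over the coordinate
ring of~$U$.  This module is the lowest Hodge piece of a mixed Hodge
module.  Here we rely on Saito's theory \cite{Sai88,Sai90} and on the
description of Du~Bois singularities by Musta\c{t}\u{a} and Popa
\cite{MuPo}.  We then remove one root coordinate at a time, in the
spirit of Graham's induction in cohomology, using the $V$-filtration
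(Section~\ref{s:graded}).

This last step explains why the normalization appears.  Monodromy
around the hyperplane of a root~$\beta$ shifts weights by a
\emph{fractional} multiple of~$\beta$, much as it does for
quasi-homogeneous singularities \cite{steenbrink}.  Fractions from
different roots can add up to a character outside~$M$.
Section~\ref{s:faces} shows how milder singularities limit this
effect, and Section~\ref{s:hypersurfaces} constructs hypersurfaces
that exhibit it.

One finer question remains.  For rational singularities we prove the
original conjecture when $M$ is normal, and we give counterexamples
whenever $M$ is not seminormal.  If $M$ is seminormal but not normal,
we show that the coefficients are polynomials in the elements
$e^{-\alpha}-1$, but we do not know whether those polynomials can be
chosen nonnegative.  The same question is open for smooth subvarieties
when $M$ is not normal.

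\section{Flag varieties, root monoids, and Hodge modules}\label{s:flag}

Schemes are separated and of finite type over~$\CC$.  As in
\cite{AGM}, varieties are reduced and equidimensional, and they may be
reducible.  Subvarieties are closed.

\subsection{Lie theory}\label{sub:lie}

Let $G$ be semisimple of adjoint type, with opposite Borel subgroups
$B = TU$ and~$B^-$, and a parabolic subgroup $P \supseteq B$.  Fix a
subtorus $S \subseteq T$ with character lattice~$\Lambda$.  We write
$\alpha_1,\dots,\alpha_n \in \Lambda$ for the restrictions of the
simple roots.  They generate the group~$\Lambda$.  (The group in
\cite{GrKu} is simply connected.  This changes nothing, since its
center acts trivially on~$G/P$.)

\subsection{Equivariant $K$-theory of flag varieties}\label{sub:Kflag}

Let $X = G/P$.  For a minimal coset representative $w \in W^P$, the
Schubert variety $X_w$ is the closure of $BwP/P$ and has
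dimension~$\ell(w)$.  The opposite Schubert variety $X^w$ is the
closure of the affine space $C^w = B^-wP/P$.  The reduced complements
of these two cells in their closures are $\del X_w$ and~$\del X^w$.
The index $w = 1$ corresponds to the $B$-fixed point.

Write $\OO_Y(-D)$ for the ideal sheaf of $D$ in~$Y$, and put
$$
 \OO_w = [\OO_{X_w}],\quad \OO^w = [\OO_{X^w}],\quad
 \xi_w = [\OO_{X_w}(-\del X_w)],\quad \xi^w = [\OO_{X^w}(-\del X^w)].
$$
Each family is a basis of $K_S(X)$ over $R(S) = \ZZ[\Lambda]$.  For
the pairing $\langle\gamma,\gamma'\rangle = \chi(X,\gamma\gamma')$ we
have \cite[Proposition~2.1]{GrKu}
\begin{equation}\label{eq:duality}
 \langle\OO_v,\xi^w\rangle = \langle\xi_v,\OO^w\rangle = \delta_{v,w}.
\end{equation}
Dualizing vector bundles defines an involution $\gamma \mapsto
\gamma^\vee$, with $(e^\lambda)^\vee = e^{-\lambda}$.  If $S$ acts
linearly on~$\Aff^N$, we identify $K_S(\Aff^N)$ with $R(S)$ by
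pullback to the origin.

To fix signs in examples, suppose that the homogeneous coordinates
$z_0,\dots,z_m$ on~$\PP^m$ have weights $\mu_0,\dots,\mu_m$.  Then the
Schubert varieties are $\{z_{i+1} = \dots = z_m = 0\}$, the open cell
$C^1$ is $\{z_0 \neq 0\}$, and $\alpha_i = \mu_i - \mu_{i-1}$.

\subsection{Root monoids}\label{sub:monoids}

The \emph{root monoid} of~$S$ is $M = \NN\alpha_1 + \dots +
\NN\alpha_n$.  Its \emph{seminormalization} and \emph{normalization}
are
\begin{align*}
 \Ms &= \{\lambda \in \Lambda \mid l\lambda \in M
        \text{ for all } l \gg 0\},\\
 \Mn &= \{\lambda \in \Lambda \mid l\lambda \in M
        \text{ for some } l \geq 1\} = \Lambda \cap \RR_{\geq 0}M.
\end{align*}
We call $M$ \emph{seminormal} if $M = \Ms$ and \emph{normal} if $M =
\Mn$.  For $M'$ any one of these three monoids, define the semiring
$$
 \Pos(M') = \sum_{\lambda \in M'} e^{-\lambda}\,
 \NN[e^{-\alpha_1}-1,\dots,e^{-\alpha_n}-1] \subseteq R(S).
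$$
The identity $xy-1 = (x-1)(y-1) + (x-1) + (y-1)$ shows that
$e^{-\mu}-1$ lies in $\NN[e^{-\alpha_i}-1]_{i=1}^n$ for all $\mu \in
M$.  Hence $\Pos(M) = \NN[e^{-\alpha_i}-1]_{i=1}^n$, and this is the
semiring in the Graham--Kumar conjecture.

For a face $\sigma$ of the cone $\RR_{\geq 0}M$, let $\Lambda_\sigma$
be the group generated by the $\alpha_i \in \sigma$.

\begin{lemma}\label{l:monoid}
Let $\lambda \in \Lambda$ be nonzero.
\begin{enumerate}[1.]
\item
If $\lambda$ lies in $\Lambda_\sigma$ and in the relative interior
of~$\sigma$, then $\lambda \in \Ms$.
\item
If $\lambda \in \Mn$, there are a list $\gamma_1,\dots,\gamma_k$ of
elements of $\{\alpha_1,\dots,\alpha_n\}$, possibly with repetitions,
and vectors $b,b' \in \ZZ^k$ with
$\sum b_j\gamma_j = \sum b'_j\gamma_j = \lambda$, such that the
segment $[b,b']$ contains a point $a \in [0,1)^k$.  If $\lambda \in
\Ms$, we can take $a \in (0,1)^k$.
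\end{enumerate}
\end{lemma}
\begin{proof}
For part~1, write $\lambda = \sum a_i\alpha_i = \sum b_i\alpha_i$,
summing over $\alpha_i \in \sigma$, with $a_i \in \QQ_{>0}$ and $b_i
\in \ZZ$.  Let $d$ be a common denominator of the~$a_i$.  If $l =
qd+r$ with $0 \leq r < d$, then $l\lambda = \sum (qda_i +
rb_i)\alpha_i$, which lies in~$M$ for large~$q$.

For part~2, write $\lambda = \sum a_i\alpha_i = \sum b_i\alpha_i$ with
$a_i \in \QQ_{\geq 0}$ and $b_i \in \ZZ$.  If $\lambda \in \Ms$,
choose $c,c' \in \NN^n$ representing $l\lambda$ and $(l+1)\lambda$,
take $a = (c+c')/(2l+1)$ and $b = c'-c$, and discard the indices with
$a_i = 0$; for these, $b_i = 0$ too.  Now repeat each $\alpha_i$ more
than $a_i$ times, dividing $a_i$ into equal parts and $b_i$ into
integer parts.  Finally set $b' = b + d(a-b)$, where $d$ is a common
denominator of the new vector~$a$.
\end{proof}

\subsection{Du Bois singularities}\label{sub:DB}

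A reduced scheme $Y$ is \emph{Du~Bois} if the natural map from $\OO_Y$
to the complex $\underline\Omega{}^0_Y$ of \cite{DuBois} is a
quasi-isomorphism.  Rational singularities are Cohen--Macaulay and
Du~Bois \cite{kovacs}.  The complex $\underline\Omega{}^0$ is
compatible with \'etale maps and with products, and it has a
Mayer--Vietoris triangle \cite{DuBois,doherty}.  We use three standard
consequences.  Products of Du~Bois schemes are Du~Bois.  The source of
a smooth surjection is Du~Bois if and only if its target is.  A
reduced union $Y_1 \cup Y_2$ is Du~Bois if $Y_1$, $Y_2$, and their
scheme-theoretic intersection are.

\begin{lemma}\label{l:schubert}
Both $X^w$ and $\del X^w$ are Cohen--Macaulay and Du~Bois, and $\del
X^w$ is empty or of pure codimension one in~$X^w$.
\end{lemma}
\begin{proof}
Schubert varieties have rational singularities, and intersections of
unions of them are reduced \cite{ramanathan,BrKu}.  By noetherian
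induction, every union of opposite Schubert varieties is Du~Bois.  The
boundary is the complement of a dense affine open set, so it has pure
codimension one.  It is Cohen--Macaulay by \cite[Lemma~4]{brion}.
\end{proof}

\begin{defn}\label{d:admissible}
A pair $(Y,D)$ is \emph{admissible} if $Y$ is a Cohen--Macaulay
Du~Bois variety, $D \subset Y$ is empty or a Cohen--Macaulay Du~Bois
subvariety of codimension one, and $Y \minus D$ is affine.
\end{defn}

\subsection{Hodge modules}\label{sub:hodge}

By a \emph{Hodge module} on a smooth variety we mean a filtered left
$\cD$-module $(\cM,F)$ that, after a shift of~$F$, is a direct summand
of one underlying an algebraic mixed Hodge module \cite{Sai90}.  Each
$F_p\cM$ is a coherent $\OO$-module, and $F_p$ is an exact functor on
mixed Hodge modules.  We need three results.

\begin{thm}[{\cite[Theorem~C]{MuPo}}]\label{t:MP}
Let $Z$ be a Cohen--Macaulay Du~Bois subvariety of codimension~$r$ in
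a smooth irreducible variety~$A$.  The local cohomology sheaves
$\cH^q_Z(\OO_A)$ underlie mixed Hodge modules with $F_{-1} = 0$.  They
have $F_0 = 0$ for $q \neq r$, and $F_0\cH^r_Z(\OO_A)$ is the subsheaf
$\Ext^r(\OO_Z,\OO_A)$.
\end{thm}

\begin{thm}[{\cite[Theorem~2.14]{Sai90}}]\label{t:strict}
Let $X$ be smooth and projective of dimension~$d$, let $\cM$ be a
Hodge module on $\Aff^N \times X$, and let $\pi$ be the projection
to~$\Aff^N$.  Filter the relative de~Rham complex $\DR\cM$, placed in
degrees $-d,\dots,0$, by
$$
 F_p\DR\cM = \big[F_{p-d}\cM \to \Omega^1_X \otimes F_{p-d+1}\cM \to
 \dots \to \omega_X \otimes F_p\cM\big].
$$
Then the maps $R^i\pi_*F_p\DR\cM \to R^i\pi_*\DR\cM$ are injective,
and their images make $R^i\pi_*\DR\cM$ a Hodge module.
\end{thm}

Let $\cN$ be a Hodge module on~$\Aff^N$ and $t$ a coordinate.  The
Kashiwara--Malgrange filtration $V^\bullet\cN$ along $t = 0$ is
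canonically determined by the $\cD$-module and the hyperplane.  It is
an exhaustive decreasing filtration by $\OO$-submodules, indexed
by~$\QQ$, whose jumps have bounded denominators.  We normalize it so
that $\del_t t - a$ is nilpotent on $\gr^a_V\cN = V^a/V^{>a}$.  All
subquotients carry the induced filtration~$F$.

\begin{thm}[{\cite[3.2]{Sai88}, \cite[Section~2]{Sai90}}]\label{t:V}
For every $p$, the following hold.
\begin{enumerate}[1.]
\item
For $a > 0$, the map $t\colon F_pV^a\cN \to F_pV^{a+1}\cN$ is bijective.
\item
For $a < 0$, the map $\del_t\colon F_{p-1}\gr^{a+1}_V\cN \to
F_p\gr^a_V\cN$ is surjective.
\item
For $0 \leq a \leq 1$, $\gr^a_V\cN$ is a Hodge module on the
hyperplane $t = 0$.
\end{enumerate}
\end{thm}

The modules in part~3 are the unipotent vanishing cycles, for $a = 0$,
and direct summands of the nearby cycles, for $a > 0$.

\section{Main theorems}\label{s:main}

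For $S$-stable subvarieties $D \subset Y \subseteq X$, define the
\emph{signed coefficients} $c_w(Y)$ and $d_w(Y,D)$ in $R(S)$ by
\begin{align*}
 [\OO_Y] &= \sum_{w \in W^P} (-1)^{\dim Y - \ell(w)}\,c_w(Y)\,\OO_w,\\
 [\OO_Y(-D)] &= \sum_{w \in W^P} (-1)^{\dim Y - \ell(w)}\,d_w(Y,D)\,\xi_w.
\end{align*}

\begin{thm}\label{t:main}
Let $S \subseteq T$ be any subtorus, with root monoid~$M$, and let $Y
\subseteq G/P$ be an $S$-stable Cohen--Macaulay Du~Bois subvariety.
Then
$$
 c_w(Y) \in \Pos(\Mn) \quad\text{for all } w \in W^P.
$$
If $(Y,D)$ is admissible and $D$ is $S$-stable, then also $d_w(Y,D)
\in \Pos(\Mn)$ for all~$w$.
\end{thm}
\begin{proof}
The product of the root subgroups identifies $U$, with its conjugation
action, with a representation $\Aff^N$ of~$S$.  Its weights
$\beta_1,\dots,\beta_N \in M$ are the restricted positive roots.
Proposition~\ref{p:kleiman} writes each nonzero signed coefficient as
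$(-1)^{\dim Z - N}\pi_*[\OO_Z(-E)]$ for an $S$-stable admissible pair
$(Z,E)$ in $U \times X$.  By Theorem~\ref{t:vanishing}, this equals
$[F_0\cN]^\vee$ for a graded Hodge module $\cN$ on~$U$ of twist zero.
By Theorem~\ref{t:graded}, it is therefore a sum of terms
$e^{-\lambda}\prod_{j \in I}(e^{-\beta_j}-1)$ with $\lambda \in
\Mn$.  Each such term lies in~$\Pos(\Mn)$.
\end{proof}

The semiring in Theorem~\ref{t:main} cannot be replaced by any smaller
set depending only on~$M$.

\begin{thm}\label{t:converse}
Let $p \in \Pos(\Mn)$.  There is a product $X'$ of projective spaces
on which $S$ acts diagonally, with the same root monoid~$M$, and an
$S$-stable Gorenstein Du~Bois subvariety $Y \subseteq X'$, possibly
disconnected, such that $c_w(Y) = p$ for some~$w$.  If $p \in
\Pos(\Ms)$, then $Y$ can be chosen with rational singularities.  If $p
\in \Pos(M)$, then $Y$ can be chosen smooth.
\end{thm}

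The proof is in Section~\ref{s:hypersurfaces}.  The three classes of
singularities are in fact distinguished by the characters that they
produce.  Say that $\lambda \in \Lambda$ \emph{occurs} for~$Y$ if
$e^{-\lambda}$ has nonzero coefficient in some~$c_w(Y)$.  Note that
the diagonal copy of $S$ in~$T^k \subseteq G^k$ again has root
monoid~$M$.

\begin{thm}\label{t:characters}
Fix $S \subseteq T \subseteq G$.  If $\lambda$ occurs for an
$S$-stable subvariety $Y \subseteq G/P$, then
\begin{enumerate}[1.]
\item $\lambda \in M$ when $Y$ is smooth;
\item $\lambda \in \Ms$ when $Y$ has rational singularities;
\item $\lambda \in \Mn$ when $Y$ is Cohen--Macaulay and Du~Bois.
\end{enumerate}
Conversely, every element of each monoid occurs for an $S$-stable
subvariety of the corresponding kind in some power $(G/B)^k$.
\end{thm}
\begin{proof}
Part~3 follows from Theorem~\ref{t:main}.  Parts~1 and~2 are
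Proposition~\ref{p:faces}, and the converse is
Proposition~\ref{p:powers}.
\end{proof}

\section{Applications to the Graham--Kumar conjecture}\label{s:applications}

In our notation, \cite[Conjecture~7.1]{GrKu} asserts that $c_w(Y) \in
\Pos(M)$ for every irreducible $S$-stable $Y$ with rational
singularities.

\begin{example}\label{e:quintic}
Let $S = \CC^*$, with $\Lambda = \ZZ\delta$, and put $q =
e^{-\delta}$.  Give the coordinates $x_1,x_2,y_1,y_2,y_3,z$ on~$\PP^5$
the weights $0,0,2\delta,2\delta,2\delta,5\delta$.  The simple roots
restrict to $0,2\delta,0,0,3\delta$, so $\Pos(M) = \NN[q^2-1,q^3-1]$.
The quintic
$$
 Y\colon\quad (x_1^3 + x_2^3)\,z^2 + y_1^5 + y_2^5 + y_3^5 = 0
$$
is $S$-stable, since its equation has weight~$10\delta$.  Rescaling
the variables turns the equation into a general combination of its
five monomials.  The convex combination of their exponent vectors with
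coefficients
$\frac{9}{40},\frac{9}{40},\frac{11}{60},\frac{11}{60},\frac{11}{60}$
is
$$
 \big(\tfrac{27}{40},\tfrac{27}{40},\tfrac{11}{12},\tfrac{11}{12},
 \tfrac{11}{12},\tfrac{9}{10}\big).
$$
All entries are less than~$1$, so $Y$ has rational singularities by
Lemma~\ref{l:newton}.  Being normal and connected, $Y$ is irreducible.

Let $L$ be the class of the ideal sheaf of $\{x_1 = 0\}$.  Then
$[\OO_Y] = 1 - q^{-10}L^5$.  The Schubert point has class
$(1-L)(1-q^{-2}L)^3(1-q^{-5}L)$, and the other Schubert classes are
its partial products, of degrees $0,\dots,4$ in~$L$.  Comparing
coefficients of~$L^5$ gives
$$
 c_1(Y) = q \notin \ZZ[q^2,q^3].
$$
Thus the conjecture is false.
\end{example}

\begin{cor}\label{c:GrKu}
Fix $S \subseteq T \subseteq G$, with root monoid~$M$.
\begin{enumerate}[1.]
\item
If $M$ is normal, the Graham--Kumar conjecture holds for~$S$ on every
$G/P$, and it extends to all Cohen--Macaulay Du~Bois subvarieties.
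\item
If $M$ is not normal, this extension fails on some $(G/B)^k$.
\item
If $M$ is not seminormal, the conjecture itself fails on some
$(G/B)^k$.
\item
If $\Lambda = \ZZ$, the conjecture holds on all $(G/B)^k$ if and only
if the $\alpha_i$ take both signs or one of them is $\pm 1$.
\end{enumerate}
\end{cor}
\begin{proof}
Part~1 is Theorem~\ref{t:main}.  Parts~2 and~3 follow from
Theorem~\ref{t:characters}, because elements of $\Pos(M)$ involve
$e^{-\lambda}$ only for $\lambda \in M$.  In part~3 we may pass to an
irreducible component, since the components of a normal variety are
disjoint.  For part~4, the stated condition gives $M = \ZZ$ or $M =
\pm\NN$, which are normal.  Otherwise $\pm M$ is a proper submonoid
of~$\NN$ with finite complement, and this is not seminormal.
\end{proof}

\begin{remark}\label{r:AGM}
Suppose that $\Lambda$ has a basis $\delta_1,\dots,\delta_r$ with $M
\subseteq \sum\NN\delta_i$, as assumed in \cite{AGM}.  Then $\Pos(\Mn)
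\subseteq \NN[e^{-\delta_i}-1]_{i=1}^r$, so Theorem~\ref{t:main}
recovers the expansion of $[\OO_Y]$ in \cite[Theorem~4.1]{AGM}.  The
inclusion can be strict.  For the torus in Example~\ref{e:quintic},
$\Pos(\Mn)$ consists of sums of the monic polynomials
$q^h(q^2-1)^i(q^3-1)^j$, so it does not contain $q-1$.
\end{remark}

\begin{remark}\label{r:sharp}
Neither hypothesis on~$Y$ in Theorem~\ref{t:main} can be omitted.  Two
planes in~$\PP^4$ meeting at a point form a Du~Bois surface with $c_1
= -1$ for trivial~$S$.  Next, give $\PP^2$ the weights
$0,\delta,\delta$, and let $D$ consist of three lines through the
$B$-fixed point.  This curve is Cohen--Macaulay but not Du~Bois, and
$c_1(D) = e^{\delta} + 2$ by Lemma~\ref{l:point}.  Serre duality also
gives $d_1(\PP^2,D) = \chi(\OO(-D)) = e^{\delta}$, which is not in
$\NN[e^{-\delta}-1]$.  So the second assertion of
Theorem~\ref{t:main}, like its counterpart in \cite[Theorem~4.1]{AGM},
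needs more of the boundary than being Cohen--Macaulay and ample.  The
boundaries used in \cite{AGM} for structure constants are unions of
Richardson varieties, which are Du~Bois by the argument of
Lemma~\ref{l:schubert}.
\end{remark}

\section{Transversality over the unipotent radical}\label{s:transverse}

Let $S$ act on $U \times X$ by $s.(u,x) = (sus^{-1},sx)$, write $N =
\dim U$, and let $\pi$ be the projection to~$U$.  The map
$$
 \varphi\colon U \times X \to X \times X, \qquad
 (u,x) \mapsto (ux,x),
$$
is equivariant.  For $Y,Y' \subseteq X$, let $Z(Y,Y') = \varphi^{-1}(Y
\times Y')$, as a scheme.

\begin{lemma}\label{l:transverse}
Let $Y$ and $Y'$ be Cohen--Macaulay Du~Bois subvarieties of~$X$,
stable under $S$ and~$B^-$ respectively.  Then $Z = Z(Y,Y')$ is empty
or a Cohen--Macaulay Du~Bois variety of codimension $\codim Y + \codim
Y'$, and
$$
 \pi_*[\OO_Z] = \big\langle[\OO_Y],[\OO_{Y'}]\big\rangle
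 \quad\text{in } K_S(U) = R(S).
$$
\end{lemma}
\begin{proof}
Consider $\Phi\colon U \times B^- \times X \to X \times X$, given by
$(u,b,x) \mapsto (ux,bx)$.  Its differential at $(1,1,x)$ is
$(\zeta,\zeta',v) \mapsto (\zeta.x + v,\zeta'.x + v)$.  This is
surjective, because $\mathrm{Lie}(U) + \mathrm{Lie}(B^-) =
\mathrm{Lie}(G)$.  By equivariance for $U \times B^-$, the map $\Phi$
is smooth everywhere.  Since $Y'$ is $B^-$-stable, $\Phi^{-1}(Y \times
Y') \cong B^- \times Z$.  Thus $B^- \times Z$ is smooth over $Y \times
Y'$, which proves the first assertion.

The Cohen--Macaulay subscheme $Y \times Y'$ and its inverse image have
the same codimension in smooth varieties.  A locally free resolution
of $\OO_{Y \times Y'}$ therefore pulls back to a resolution
of~$\OO_Z$, and $[\OO_Z] = \varphi^*[\OO_{Y \times Y'}]$.  The
restriction of this class to $\{1\} \times X$ is
$[\OO_Y]\cdot[\OO_{Y'}]$.  Base change for the flat proper map~$\pi$
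gives the formula.
\end{proof}

\begin{prop}\label{p:kleiman}
In Theorem~\ref{t:main}, each nonzero signed coefficient has the form
$(-1)^{\dim Z - N}\pi_*[\OO_Z(-E)]$ for an $S$-stable admissible pair
$(Z,E)$ in $U \times X$.
\end{prop}
\begin{proof}
Take $Z = Z(Y,X^w)$.  If it is nonempty, then $\dim Z - N = \dim Y -
\ell(w)$.  For $c_w(Y)$ take $E = Z(Y,\del X^w)$, so that $Z \minus E$
is closed in the affine variety $U \times C^w$.  For $d_w(Y,D)$ take
$E = Z(D,X^w)$, so that $(u,x) \mapsto (u,ux)$ identifies $Z \minus E$
with a closed subvariety of the affine variety $U \times (Y \minus
D)$.  Now apply Lemmas~\ref{l:schubert} and~\ref{l:transverse}
and~\eqref{eq:duality}.
\end{proof}

\section{A vanishing theorem for admissible pairs}\label{s:vanishing}

In this section and the next, $S$ acts on~$\Aff^N$ with arbitrary
weights $\beta_1,\dots,\beta_N$.  The coordinate $t_j$ has degree
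$-\beta_j$, and $\del_j = \del/\del t_j$ has degree~$\beta_j$.  We
identify quasicoherent sheaves on~$\Aff^N$ with their global sections.
A cocharacter $\eta$ of~$S$ acts infinitesimally on functions through
the Euler operator
$$
 \theta_\eta = -\sum_j \langle\beta_j,\eta\rangle\, t_j\del_j.
$$

\begin{defn}\label{d:graded}
A \emph{graded Hodge module of twist} $\tau \in \Lambda \otimes \QQ$
is a Hodge module $\cN$ on~$\Aff^N$ with $F_{-1}\cN = 0$, together
with a $\Lambda$-grading of the $\cD$-module, such that $F_0\cN$ is a
graded subspace and $\theta_\eta - \langle\lambda-\tau,\eta\rangle$ is
locally nilpotent on~$\cN_\lambda$ for all $\lambda$ and~$\eta$.
\end{defn}

\begin{thm}\label{t:vanishing}
Let $(Z,E)$ be an $S$-stable admissible pair in $A = \Aff^N \times X$.
There is a graded Hodge module $\cN$ of twist zero with
$$
 (-1)^{\dim Z - N}\,\pi_*[\OO_Z(-E)] = [F_0\cN]^\vee.
$$
\end{thm}
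\begin{proof}
Let $d = \dim X$, let $r = N + d - \dim Z$, and let $j$ be the
inclusion of $A \minus E$ in~$A$.  The triangle $R\Gamma_E\OO_A \to
R\Gamma_Z\OO_A \to Rj_*j^*R\Gamma_Z\OO_A$ of local cohomology
complexes comes from a triangle of complexes of mixed Hodge modules.
Local cohomology vanishes below the codimension, so we get an exact
sequence
$$
 0 \to \cH^r_Z(\OO_A) \to \cM \to \cH^{r+1}_E(\OO_A) \to
 \cH^{r+1}_Z(\OO_A), \qquad \cM = j_*j^*\cH^r_Z(\OO_A).
$$
These sheaves are $S$-equivariant.  Their Hodge filtrations are
canonical, hence $S$-stable.  Applying the exact functors $F_{-1}$
and~$F_0$, we find from Theorem~\ref{t:MP} that $F_{-1}\cM = 0$ and
that
$$
 0 \to \Ext^r(\OO_Z,\OO_A) \to F_0\cM \to \Ext^{r+1}(\OO_E,\OO_A) \to 0
$$
is exact.  Since $Z$ and $E$ are Cohen--Macaulay, their other $\Ext$
sheaves vanish.  Therefore
\begin{equation}\label{eq:F0}
 [F_0\cM] = (-1)^r\,[\OO_Z(-E)]^\vee.
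\end{equation}

The sheaf $\cM$ is an increasing union of direct images of
quasicoherent sheaves on infinitesimal thickenings of $Z \minus E$.
These thickenings are affine schemes, so $H^i(A,\Omega^p_X \otimes
\cM) = 0$ for $i > 0$ and all~$p$.  Hence $R\pi_*\DR\cM$ is computed
by the complex of global sections.  It has no cohomology in positive
degrees, and its cohomology in degree zero is the graded $\cD$-module
$$
 \cN = H^0(A,\omega_X \otimes \cM)\big/
       \nabla H^0(A,\Omega_X^{d-1} \otimes \cM),
$$
where $\nabla$ is the de~Rham differential.  We have $F_{-1}\DR\cM =
0$, while $F_0\DR\cM$ is the single sheaf $\omega_X \otimes F_0\cM$ in
degree zero.  By Theorem~\ref{t:strict}, $\cN$ is a Hodge module with
$F_{-1}\cN = 0$, and
$$
 \pi_*(\omega_X \otimes F_0\cM) = F_0\cN, \qquad
 R^i\pi_*(\omega_X \otimes F_0\cM) = 0 \quad\text{for } i > 0.
$$
Relative Serre duality gives $\pi_*([\omega_X]\gamma^\vee) =
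(-1)^d(\pi_*\gamma)^\vee$ for $\gamma \in K_S(A)$.  Together
with~\eqref{eq:F0}, this proves the stated formula.

It remains to compute the twist.  A cocharacter $\eta$ acts
infinitesimally on~$\OO_A$ through a vector field $\theta_\eta +
\theta'$, with $\theta'$ a vector field on~$X$.  It acts on~$\cM$
through the same vector field, since local cohomology is computed by
\v{C}ech complexes of localizations of~$\OO_A$.  On $\omega_X \otimes
\cM$ it therefore acts by $\theta_\eta$ plus the Lie derivative
along~$\theta'$.  By Cartan's formula, this Lie derivative has image
in the image of~$\nabla$.  Thus $\theta_\eta$ acts on~$\cN_\lambda$ by
the scalar $\langle\lambda,\eta\rangle$.
\end{proof}

\section{Graded Hodge modules on affine space}\label{s:graded}

Only twist zero is needed for Theorem~\ref{t:main}, but fractional
twists arise in the induction.

\begin{thm}\label{t:graded}
If $\cN$ is a graded Hodge module of twist~$\tau$ on~$\Aff^N$, then
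$[F_0\cN] \in R(S)$ is a finite sum of terms
$$
 e^\lambda \prod_{j \in I}(e^{\beta_j}-1), \quad\text{with }
 I \subseteq \{1,\dots,N\} \text{ and }
 \lambda \in \Lambda \cap \Big(\tau + \sum_j \QQ_{\geq 0}\,\beta_j\Big).
$$
\end{thm}
\begin{proof}
If $N = 0$, the Euler operators vanish.  Then $\cN_\lambda = 0$ unless
$\lambda = \tau$, and the claim is clear.  For $N > 0$, set $t = t_N$
and $\beta = \beta_N$.  The torus preserves the hyperplane $t = 0$, so
it preserves the canonical filtration $V^\bullet\cN$.  Each
$\gr^a_V\cN$ is therefore graded.

The Euler operator of the hyperplane is $\theta_\eta +
\langle\beta,\eta\rangle\,t\del_t$.  Its two summands commute, and
$t\del_t - (a-1)$ is nilpotent on~$\gr^a_V\cN$.  Hence its generalized
eigenvalue in degree~$\lambda$ is $\langle\lambda - \tau -
(1-a)\beta,\eta\rangle$.  By part~3 of Theorem~\ref{t:V}, for $0 \leq
a \leq 1$ the module $\gr^a_V\cN$ is a graded Hodge module
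on~$\Aff^{N-1}$ of twist $\tau + (1-a)\beta$.  Let $p_a \in
K_S(\Aff^{N-1}) = R(S)$ be the class of $F_0\gr^a_V\cN$.

Since $F_{-1}\cN = 0$, part~2 of Theorem~\ref{t:V} gives
$F_0\gr^a_V\cN = 0$ for $a < 0$.  Thus $F_0\cN \subseteq V^0\cN$, and
there is an exact sequence of finitely generated graded modules
$$
 0 \to F_0V^{>0}\cN \to F_0\cN \to F_0\gr^0_V\cN \to 0.
$$
The last module is killed by~$t$, so its class on~$\Aff^N$ is
$(1-e^{-\beta})p_0$.  By part~1 of Theorem~\ref{t:V}, $t$ is a
nonzerodivisor on the first module, with image $F_0V^{>1}\cN$.  The
class of the first module on~$\Aff^N$ thus equals the class of
$F_0V^{>0}\cN/F_0V^{>1}\cN$ on~$\Aff^{N-1}$.  This quotient has a
finite filtration by the modules $F_0\gr^a_V\cN$ with $0 < a \leq 1$.
Consequently
$$
 [F_0\cN] = (e^\beta - 1)\,e^{-\beta}p_0 + \sum_{0 < a \leq 1} p_a.
$$
By induction, each $p_a$ with $0 < a \leq 1$ has the required form,
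because $1-a \geq 0$.  So does $e^{-\beta}p_0$, because $\gr^0_V\cN$
has twist $\tau + \beta$.  The index $N$ occurs in none of the
sets~$I$ for~$p_0$, so multiplication by $e^\beta - 1$ preserves that
form.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Rational singularities and faces of the root cone}\label{s:faces}

We isolate the part of a coefficient lying on a face of $\RR_{\geq
0}M$ by expanding a fixed point formula as a series.  This device is
familiar from quantization theorems for circle actions \cite{DGMW}.

Fix a face $\sigma$, and a cocharacter $\eta$ of~$S$ such that
$\langle\alpha_i,\eta\rangle \geq 0$ for all~$i$, with equality
exactly when $\alpha_i \in \sigma$.  Let $A$ be a smooth projective
$S$-variety.  The ring $K_S(A^\eta)$ of the fixed locus is graded by
the weight of~$\eta$, which we call the \emph{degree}.  Split the
conormal bundle of $A^\eta$ as $\cC_+ \oplus \cC_-$ by the sign of the
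degree.  For $\gamma \in K_S(A)$, put
\begin{equation}\label{eq:h}
 h_A(\gamma) = \gamma|_{A^\eta}\cdot(-1)^{\rk\cC_+}
 \big[\det\cC_+^\vee \otimes \Sym\cC_+^\vee \otimes \Sym\cC_-\big].
\end{equation}
This is the expansion, in decreasing degrees, of $\gamma|_{A^\eta}$
divided by the Koszul class of the conormal bundle.  The localization
theorem \cite{thomason} says that $h$ commutes with pushforward along
equivariant morphisms of smooth projective varieties.

Let $H \subseteq T$ be the intersection of the kernels of the simple
roots that restrict into~$\sigma$.  It is the center of the Levi
subgroup centralizing~$\eta$.  The locus $X^\eta$ is a disjoint union
of flag varieties of this Levi subgroup, so $H$ acts trivially on it.
The group $S_\sigma = S \cap H$ contains the image of~$\eta$ and has
character group $\Lambda/\Lambda_\sigma$.  Call a character
of~$S_\sigma$ \emph{negative} if it is a nonempty sum of elements
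$-\alpha_i$ with $\alpha_i \notin \sigma$.  Negative characters have
negative degree.

\begin{lemma}\label{l:xi}
Every weight of $S_\sigma$ in $\xi^w|_{X^\eta}$ is trivial or negative.
\end{lemma}
\begin{proof}
Work first with the full torus.  The restriction of $\xi^w$ to a
$T$-fixed point~$x$ is $\langle[\OO_x],\xi^w\rangle = \pm c_w(\{x\})$.
By Theorem~\ref{t:main} for~$T$, its weights are nonpositive
combinations of simple roots.  Restriction to the $T$-fixed points is
injective on $K_T(X^\eta)$, and it respects the decomposition by
weights of~$H$.  So the $H$-weights of $\xi^w|_{X^\eta}$ are
restrictions of such combinations.  Now restrict to~$S_\sigma$.
\end{proof}

\begin{prop}\label{p:faces}
Suppose that $\lambda$ occurs for $Y \subseteq X$.  If $Y$ is smooth,
then $\lambda \in M$.  If $Y$ has rational singularities, then
$\lambda \in \Ms$.
\end{prop}
\begin{proof}
We may assume that $Y$ is irreducible.  Let $f\colon \wt Y \to Y
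\subseteq X$ be an equivariant projective desingularization.  Then
$f_*[\OO_{\wt Y}] = [\OO_Y]$, so
\begin{equation}\label{eq:localize}
 \pm c_w(Y) = \chi\big(\wt Y^\eta,\ h_{\wt Y}(1)\cdot
 f^*(\xi^w|_{X^\eta})\big).
\end{equation}

If $Y$ is smooth, take $\wt Y = Y$ and let $\sigma$ be the smallest
face.  This face is a linear subspace, so the $\alpha_i \in \sigma$
satisfy a relation with positive integer coefficients, and
$\Lambda_\sigma \subseteq M$.  The conormal bundle of $Y^\eta$ is a
quotient of the restriction of that of~$X^\eta$, whose weights
under~$S_\sigma$ are roots of nonzero degree.  Hence $\cC_+^\vee$ and
$\cC_-$ have negative weights.  By~\eqref{eq:h}, \eqref{eq:localize},
and Lemma~\ref{l:xi}, the restriction of $-\lambda$ to~$S_\sigma$ is
trivial or negative.  Thus $\lambda \in M + \Lambda_\sigma = M$.

Now let $Y$ have rational singularities.  We know that $\lambda \in
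\Mn$, so we can take $\sigma$ to be the face with $\lambda$ in its
relative interior.  Then $e^{-\lambda}$ has degree zero.  By part~1 of
Lemma~\ref{l:monoid}, it suffices to show that $S_\sigma$ acts
trivially on the degree zero part of~$c_w(Y)$.

By the Bia{\l}ynicki-Birula decomposition \cite{BB}, exactly one
component $\Gamma$ of~$\wt Y^\eta$ has $\cC_+ = 0$, namely the one
whose attracting set is dense.  By~\eqref{eq:h}, the series $h_{\wt
Y}(1)$ equals $[\OO_\Gamma]$ plus terms of negative degree.  In view
of~\eqref{eq:localize} and Lemma~\ref{l:xi}, we need only show that
$f_*[\OO_\Gamma]$ has trivial $S_\sigma$-weight.  Let $X_0$ be the
component of~$X^\eta$ containing $f(\Gamma)$.  By localization,
$f_*[\OO_\Gamma]$ is the degree zero part of $h_X([\OO_Y])$ on~$X_0$.

Let $\rho\colon X_0^+ \to X_0$ be the attracting set of~$X_0$.  It is
smooth and locally closed in~$X$, and $\rho$ is an affine morphism.
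The algebra $\rho_*\OO_{X_0^+}$ has nonpositive degrees, with
$\OO_{X_0}$ in degree zero.  For an equivariant coherent sheaf $\cG$
on~$X_0^+$,
$$
 [\rho_*\cG] = [\cG]|_{X_0}\cdot[\Sym\cC_-],
$$
where $\cC_\pm$ now refer to $X_0 \subseteq X$.  For vector bundles
this follows by filtering by powers of the ideal of~$X_0$, and in
general by taking a resolution.

A dense subset of~$Y$ lies in~$X_0^+$.  So in an $S$-stable
neighborhood of~$X_0$, the variety $Y$ is a closed subvariety
of~$X_0^+$.  The conormal bundle of $X_0^+$ in~$X$ restricts
to~$\cC_+$ on~$X_0$.  The self-intersection formula therefore cancels
the factors involving $\cC_+$ in~\eqref{eq:h}, leaving
$$
 h_X([\OO_Y])|_{X_0} = [\rho_*\OO_{Y \cap X_0^+}].
$$
The degree zero part of this sheaf is a quotient of~$\OO_{X_0}$, on
which $S_\sigma$ acts trivially.
\end{proof}

\section{Invariant hypersurfaces}\label{s:hypersurfaces}

It remains to construct subvarieties with prescribed coefficients.  In
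the next two lemmas, $X = \PP^{n_1} \times \dots \times \PP^{n_k}$
with all $n_j \geq 1$, and $Y \subset X$ is the zero scheme of a
multihomogeneous form~$f$.

\begin{lemma}\label{l:newton}
Let $f$ be a general linear combination of a given set of monomials.
Suppose that, in each standard affine chart, the convex hull of the
exponent vectors of the dehomogenized monomials contains a point with
all entries at most~$1$.  Then $Y$ is reduced, Gorenstein, and
Du~Bois.  If the entries can be taken less than~$1$, then $Y$ has
rational singularities.
\end{lemma}
\begin{proof}
Work in one chart~$A$, where the monomials generate an
ideal~$\mathfrak a$.  Take a log resolution $\mu\colon A' \to A$ with
$\mathfrak a\OO_{A'} = \OO_{A'}(-E)$.  By Bertini's theorem, $\mu^*Y =
Y' + E$, where $Y'$ is smooth and has normal crossings with $E$ and
the exceptional divisors.  The discrepancies of the pair $(A,Y)$ away
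from~$Y'$ are thus the coefficients of $K_{A'/A} - E$.

By Howald's theorem \cite{howald}, the multiplier ideal of~$\mathfrak
a^c$ is trivial exactly when $(1,\dots,1)$ is interior to $c$ times
the Newton polyhedron of~$\mathfrak a$.  Under the first hypothesis
this holds for all $c < 1$.  The discrepancies are then at least~$-1$,
so $(A,Y)$ is log canonical.  Hence $Y$ is reduced, and it is Du~Bois
as a union of log canonical centers \cite[Theorem~1.4]{KoKo}.  Under
the second hypothesis it holds for $c = 1$, so $(A,Y)$ is purely log
terminal.  Then $Y$ is normal and log terminal, and it has rational
singularities \cite[5.22, 5.50, 5.51]{KoMo}.
\end{proof}

\begin{lemma}\label{l:point}
Let $S$ act diagonally on~$X$, and let $f$ be a weight vector of
degree $d_j \geq n_j$ on the $j$th factor.  Let $z$ denote the affine
coordinates on the open cell~$C^1$, and regard $f$ as a polynomial
in~$z$.  Then $c_1(Y)^\vee$ is the character of the space of top forms
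$g(z)\,dz/f$, where $g$ has degree at most $d_j - n_j$ on the $j$th
factor.
\end{lemma}
\begin{proof}
Put $\del = \del X^1$, a divisor of multidegree $(1,\dots,1)$.  The
sheaf $\OO_X(-\del)$ has no cohomology.  By~\eqref{eq:duality} and
Serre duality,
$$
 c_1(Y) = (-1)^{\dim X}\chi\big(\OO_X(-Y-\del)\big)
        = \chi\big(\omega_X(Y+\del)\big)^\vee.
$$
The line bundle $\omega_X(Y+\del)$ has nonnegative degrees $d_j -
n_j$.  It has no higher cohomology, and its sections are the forms
described.
\end{proof}

We also need the simplest expansion of all.  If $\PP^1$ has restricted
root~$\alpha$, the point $\infty$ fixed by~$B^-$ has class
$e^{-\alpha}\OO_1 + (1-e^{-\alpha})[\OO_{\PP^1}]$, as one checks at
the two fixed points.  Its signed coefficients are therefore
\begin{equation}\label{eq:infinity}
 e^{-\alpha} \quad\text{and}\quad e^{-\alpha}-1.
\end{equation}
By the K\"unneth formula, signed coefficients multiply under products
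of varieties.

\begin{proof}[Proof of Theorem~\ref{t:converse}]
We first realize $e^{-\lambda}$.  For $\lambda \in M$, a point in a
product of projective lines does so, by~\eqref{eq:infinity}.
Otherwise take $\gamma_j$, $a$, $b$, and~$b'$ from part~2 of
Lemma~\ref{l:monoid}, and an integer $m$ exceeding all $|b_j|$
and~$|b'_j|$.  On the $j$th factor of $(\PP^{2m-1})^k$, use
coordinates $x_{j1},\dots,x_{jm}$ of weight~$0$, followed by
$y_{j1},\dots,y_{jm}$ of weight~$\gamma_j$.  Every simple root then
restricts to $0$ or to some~$\gamma_j$.

Consider the monomials that have degree $m-1+b_j$ in the $x_{jl}$ and
degree $m-b_j$ in the~$y_{jl}$, for every~$j$, together with those
defined in the same way by~$b'$.  Let $f$ be a general combination of
them.  It has degree $2m-1$ on each factor and weight $m\sum\gamma_j -
\lambda$.  Average the exponent vectors within each of the two
families, and then take the convex combination that expresses $a$ in
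terms of $b$ and~$b'$.  The resulting point has entry $1 - (1-a_j)/m$
at~$x_{jl}$ and entry $1 - a_j/m$ at~$y_{jl}$.  By
Lemma~\ref{l:newton}, $Y = \{f = 0\}$ is Gorenstein and Du~Bois, with
rational singularities if $\lambda \in \Ms$.  The form $dz/f$ has
weight~$\lambda$, so $c_1(Y) = e^{-\lambda}$ by Lemma~\ref{l:point}.

Taking products with the points in~\eqref{eq:infinity} realizes every
term $e^{-\lambda}\prod_i(e^{-\alpha_i}-1)^{m_i}$.  To form sums,
suppose that $c_{w_i}(Y_i) = p_i$ for $Y_i \subseteq X_{(i)}$, where
$i = 1,\dots,s$.  Let $S$ act trivially on a large projective
space~$\PP$.  For any $d \geq 0$, a smooth hypersurface of degree
$d+1$ in a linear subspace $\PP^{d+1} \subseteq \PP$ has dimension~$d$
and $c_1 = 1$, by Lemma~\ref{l:point}.  Choose pairwise disjoint such
hypersurfaces $Z_1,\dots,Z_s$ so that the subvarieties
$$
 Y_i' = Z_i \times Y_i \times \prod_{l \neq i} X_{w_l}
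 \ \subseteq\ \PP \times \prod_l X_{(l)}
$$
all have the same dimension.  Here $X_{w_l}$ is a Schubert variety
of~$X_{(l)}$, so it is smooth.  The $Y'_i$ are disjoint, and the
signed coefficient of $Y_i'$ at $w = (1,w_1,\dots,w_s)$ is~$p_i$.
Their union has $c_w = p_1 + \dots + p_s$ and the required
singularities.  (The empty sum is the coefficient of $[\OO_{\PP^1}]$
in the class of the $B$-fixed point.)

Finally, multiply the ambient space by one copy of~$\PP^1$ with
restricted root~$\alpha_i$ for each~$i$, and multiply the subvariety
by the $B$-fixed points.  This preserves the coefficient.  It makes
the action faithful and the root monoid exactly~$M$.
\end{proof}

A variant of the construction stays within powers of a given flag
variety.

\begin{prop}\label{p:powers}
Every $\lambda \in \Mn$ occurs for an $S$-stable Gorenstein Du~Bois
subvariety $Y$ of a power of $G/B$.  We can take $Y$ to have rational
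singularities if $\lambda \in \Ms$, and to be a point if $\lambda \in
M$.
\end{prop}
\begin{proof}
The Schubert curves of $G/B$ are projective lines with restricted
roots $\alpha_1,\dots,\alpha_n$.  A product of them is a Schubert
variety in a power of~$G/B$, and Schubert expansions inside it agree
with those in the ambient space.  So it suffices to work in such a
product.  The case $\lambda \in M$ follows from~\eqref{eq:infinity}.

Otherwise take $\gamma_j$, $a$, $b$, and~$b'$ from part~2 of
Lemma~\ref{l:monoid}, and an integer $m$ exceeding all $2|a_j - b_j|$
and $2|a_j - b'_j|$.  For each~$j$ take $m+1$ lines, with affine
coordinates $z_{j0},\dots,z_{jm}$ of weight~$\gamma_j$.  We use forms
of degree~$1$ in each $z_{j0}$ and degree~$2$ in the other variables.
Their exponent vectors lie in the box $([0,1] \times [0,2]^m)^k$.  Let
$Q(b)$ be the set of points of the box whose $j$th block has sum
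$m+1-b_j$, for all~$j$.  A vertex of $Q(b)$ has at most one entry per
block that is not an endpoint of its interval, so all vertices are
integral.  Let $f$ be a general combination of the monomials with
exponents in $Q(b) \cup Q(b')$.  These all have weight
$(m+1)\sum\gamma_j - \lambda$.

Fix a standard chart, which uses $z_{jl}$ or $z_{jl}^{-1}$ on each
line.  For $l \geq 1$, set $v_{jl} = 1 - \epsilon$ or $1 + \epsilon$
accordingly.  Define $v_{j0}$ so that the $j$th block of~$v$ has sum
$m+1-a_j$.  Then $v_{j0}$ is within $m\epsilon$ of $1-a_j$.  Take
$\epsilon > 0$ small if $\lambda \in \Ms$, and $\epsilon = 0$
otherwise.  The exponents of~$v$ in the coordinates of the chart are
$1-\epsilon$ for $l \geq 1$, and $v_{j0}$ or $1 - v_{j0}$ for $l = 0$.
They are at most~$1$, and less than~$1$ if $\lambda \in \Ms$.

Adding $(a_j - b_j)/m$ to each $v_{jl}$ with $l \geq 1$ gives a point
of~$Q(b)$, and the same recipe gives a point of~$Q(b')$.  Since $a \in
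[b,b']$, the point $v$ lies on the segment joining these two.  Thus
Lemma~\ref{l:newton} applies to $Y = \{f = 0\}$.  By
Lemma~\ref{l:point},
$$
 c_1(Y) = e^{-\lambda}\prod_j (1 + e^{-\gamma_j})^m,
$$
in which $e^{-\lambda}$ has positive coefficient.
\end{proof}

\begin{thebibliography}{DGMW95}

\bibitem[And23]{anderson}
David Anderson, \emph{Strong equivariant positivity for homogeneous
varieties and back-stable coproduct coefficients}.
\textsf{arXiv:2302.12765}

\bibitem[AGM11]{AGM}
Dave Anderson, Stephen Griffeth, and Ezra Miller, \emph{Positivity and
Kleiman transversality in equivariant $K$-theory of homogeneous
spaces}, J. Eur. Math. Soc. \textbf{13} (2011), 57--84.

\bibitem[BaKu17]{BaKu}
Seth Baldwin and Shrawan Kumar, \emph{Positivity in $T$-equivariant
$K$-theory of flag varieties associated to Kac--Moody groups II},
Represent. Theory \textbf{21} (2017), 35--60.

\bibitem[Bia73]{BB}
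Andrzej Bia{\l}ynicki-Birula, \emph{Some theorems on actions of
algebraic groups}, Ann. of Math. (2) \textbf{98} (1973), 480--497.

\bibitem[Bri02]{brion}
Michel Brion, \emph{Positivity in the Grothendieck group of complex
flag varieties}, J. Algebra \textbf{258} (2002), 137--159.

\bibitem[BrKu05]{BrKu}
Michel Brion and Shrawan Kumar, \emph{Frobenius splitting methods in
geometry and representation theory}, Progress in Mathematics vol.~231,
Birkh\"auser, 2005.

\bibitem[BCMP26]{BCMP}
Anders Buch, Pierre-Emmanuel Chaput, Leonardo Mihalcea, and Nicolas
Perrin, \emph{Positivity in equivariant quantum $K$-theory of $G/P$}.
\textsf{arXiv:2612.35179}

\bibitem[Doh08]{doherty}
Davis Doherty, \emph{Singularities of generic projection
hypersurfaces}, Proc. Amer. Math. Soc. \textbf{136} (2008),
2407--2415.

\bibitem[DuB81]{DuBois}
Philippe Du~Bois, \emph{Complexe de de~Rham filtr\'e d'une vari\'et\'e
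singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[DGMW95]{DGMW}
Hans Duistermaat, Victor Guillemin, Eckhard Meinrenken, and Siye Wu,
\emph{Symplectic reduction and Riemann--Roch for circle actions},
Math. Res. Lett. \textbf{2} (1995), 259--266.

\bibitem[Gra01]{graham}
William Graham, \emph{Positivity in equivariant Schubert calculus},
Duke Math. J. \textbf{109} (2001), 599--614.

\bibitem[GrKu08]{GrKu}
William Graham and Shrawan Kumar, \emph{On positivity in
$T$-equivariant $K$-theory of flag varieties}, Int. Math. Res. Not.
(2008).  \textsf{arXiv:0801.2776}

\bibitem[GKLX26]{GKLX}
Peter L. Guo, Mingyang Kang, Jiaji Liu, and Rui Xiong, \emph{A proof
of the Grothendieck join--meet positivity}.  \textsf{arXiv:2610.34607}

\bibitem[How01]{howald}
Jason Howald, \emph{Multiplier ideals of monomial ideals}, Trans.
Amer. Math. Soc. \textbf{353} (2001), 2665--2671.

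\bibitem[KoKo10]{KoKo}
J\'anos Koll\'ar and S\'andor Kov\'acs, \emph{Log canonical
singularities are Du~Bois}, J. Amer. Math. Soc. \textbf{23} (2010),
791--813.

\bibitem[KoMo98]{KoMo}
J\'anos Koll\'ar and Shigefumi Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Tracts in Mathematics vol.~134,
Cambridge University Press, 1998.

\bibitem[Kov99]{kovacs}
S\'andor Kov\'acs, \emph{Rational, log canonical, Du~Bois
singularities: on the conjectures of Koll\'ar and Steenbrink},
Compositio Math. \textbf{118} (1999), 123--133.

\bibitem[Kum17]{kumar}
Shrawan Kumar, \emph{Positivity in $T$-equivariant $K$-theory of flag
varieties associated to Kac--Moody groups}, J. Eur. Math. Soc.
\textbf{19} (2017), 2469--2519.

\bibitem[MuPo22]{MuPo}
Mircea Musta\c{t}\u{a} and Mihnea Popa, \emph{Hodge filtration on
local cohomology, Du~Bois complex and local cohomological dimension},
Forum Math. Pi \textbf{10} (2022), e22.

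\bibitem[Ram85]{ramanathan}
Annamalai Ramanathan, \emph{Schubert varieties are arithmetically
Cohen--Macaulay}, Invent. Math. \textbf{80} (1985), 283--294.

\bibitem[Sai88]{Sai88}
Morihiko Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst.
Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sai90]{Sai90}
Morihiko Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math.
Sci. \textbf{26} (1990), 221--333.

\bibitem[Ste77]{steenbrink}
Joseph Steenbrink, \emph{Intersection form for quasi-homogeneous
singularities}, Compositio Math. \textbf{34} (1977), 211--223.

\bibitem[Tho92]{thomason}
Robert Thomason, \emph{Une formule de Lefschetz en $K$-th\'eorie
\'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992),
447--462.

\end{thebibliography}
\end{document}
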